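\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Diffeomorphism groups of algebraic surfaces]
{Diffeomorphism groups of algebraic surfaces of even geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-th homotopy group of the diffeomorphism group of a
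smooth quintic surface is not finitely generated for $k=2$ and for every
$k\equiv 3$ mod $8$. The same holds for all complete intersection surfaces
of positive even geometric genus, for the elliptic surfaces $E(2n+1)$, and
for the plane blown up in at least nine points. For irreducible simply
connected four-manifolds, infinite generation was previously known for
$k=1$. We pull back two-spheres of K\"ahler surfaces, obtained from the
Atiyah flop, along elements of the homotopy groups of $S^2$, and distinguish
the resulting bundles by the spin bordism classes of their Seiberg--Witten
moduli spaces.
\end{abstract}

\maketitle

Let $M$ be a closed simply connected manifold of even dimension at least
six. By work of Kupers \cite{Kupers} and of Bustamante, Krannich and Kupers
\cite{BKK}, all higher homotopy groups of $\Diff(M)$ are finitely generated.
Gauge theory has shown that this is false in dimension four; see
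\cite{KonnoSurvey} for a survey. Beyond the fundamental group, however, the
counterexamples are built from $S^2\times S^2$-summands, whose number grows
with the degree. Recall that a four-manifold is \emph{irreducible} if in
every connected sum decomposition one summand is a homotopy sphere. One is
led to ask:

\begin{quote}
\emph{Is there an irreducible simply connected closed four-manifold $X$
such that $\pi_k\Diff(X)$ is not finitely generated for some $k\geq2$?
Can this happen for infinitely many $k$?}
\end{quote}

The following results on closed simply connected four-manifolds come closest.

\medskip

$\bullet$ Baraglia \cite{BaragliaMCG} and Konno \cite{Konno} found connected
sums whose mapping class groups are not finitely generated.

$\bullet$ Building on an idea of Kronheimer \cite{Kronheimer}, Smirnov
\cite{Smirnov} used flops to construct essential loops of diffeomorphisms
of algebraic surfaces.

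$\bullet$ The group $\pi_1\Diff(X)$ is not finitely generated for a K3
surface, by Baraglia \cite{BaragliaK3}, and for many other manifolds,
including elliptic surfaces, by Lin \cite{Lin}.

$\bullet$ For every $p>0$, Auckly and Ruberman \cite{AR} constructed a
manifold $Z^p$ such that $\pi_k\Diff(Z^p)$ has infinite rank for
$0<k\leq p$ with $k\equiv p$ mod $2$. These manifolds are connected sums,
and they depend on $p$.

\medskip

We answer both parts of the question affirmatively. Write $(\ZZ/2)^\infty$
for the direct sum of countably infinitely many copies of $\ZZ/2$, and
$p_g$ for the geometric genus.

\begin{theorem}\label{main}
Let $X$ be one of the following complex surfaces:
\begin{enumerate}
\item[(i)] a smooth complete intersection with $p_g$ positive and even;
\item[(ii)] the elliptic surface $E(n)$ with $n$ odd;
\item[(iii)] the blow-up of $\PP^2$ in at least nine points.
\end{enumerate}
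Then $\pi_2\Diff(X)$ surjects onto $(\ZZ/2)^\infty$, and $\pi_k\Diff(X)$
has a direct summand $(\ZZ/2)^\infty$ for every $k\equiv3$ mod $8$.
\end{theorem}

Case (i) includes all smooth surfaces in $\PP^3$ whose degree is at least
five and not divisible by four. The surfaces in (i), and those in (ii) with
$n\geq3$, are minimal and simply connected with $p_g>0$, hence irreducible
\cite{Kotschick}. Case (iii) gives reducible examples, but with second
Betti number as small as ten. A more general statement is Theorem
\ref{general}. The method does not apply when $p_g$ is odd, so the case of
K3 surfaces remains open.

Several ideas in the proof are borrowed. The two-parameter families and
their invariants go back to \cite{Kronheimer, Smirnov}. Refining the
Seiberg--Witten invariant to a bordism class is the idea of Bauer and
Furuta \cite{BF}. Spin structures on the moduli spaces were studied by
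Sasahira \cite{Sasahira}, and bordism-valued invariants of diffeomorphisms
by Baraglia \cite{BaragliaBF}. Combining the $\alpha$-invariant with Adams
periodicity to reach infinitely many degrees is familiar from the study of
positive scalar curvature in high dimensions \cite{CSS}; for a recent
result in infinitely many degrees on positive scalar curvature metrics on
$S^4$ see \cite{KPT}.

\section{Recollection: Seiberg--Witten invariants of families}

General references for this section are \cite{LiLiu} and
\cite[Sect.~2]{BK}. Let $X$ be a closed, oriented, simply connected smooth
four-manifold with $b^+>0$ and signature $\sigma$. By a \emph{family} over a
compact manifold $B$ we mean a smooth fibre bundle $E\to B$ with fibre $X$
and structure group the identity component $\Diff_0(X)$. The cohomology of
every fibre $X_b$ is thus identified with that of $X$. For $m\geq2$,
families over $S^m$ are classified by the abelian group
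$$\Pi_m:=\pi_m(B\Diff_0(X))\cong\pi_{m-1}\Diff(X).$$
The only bases we need are $S^m$, $S^m\times[0,1]$, and the complement
$P^{m+1}$ of three open discs in $S^{m+1}$. Since
$P^{m+1}\simeq S^m\vee S^m$, for any $F,F'\in\Pi_m$ there is a family over
$P^{m+1}$ which restricts to $F$, $F'$ and $F+F'$ on the suitably oriented
boundary spheres.

We identify spin$^c$ structures on $X$ with characteristic classes
$c\in H^2(X,\ZZ)$.

\begin{lemma}\label{extend}
Over each of these bases, $c$ extends to a spin$^c$ structure on the
vertical tangent bundle $T_{E/B}$. The extension is unique up to twisting
by a line bundle on $B$.
\end{lemma}

\begin{proof}
The base is simply connected and $H^3(B,\ZZ)$ is torsion free. In the Serre
spectral sequence $d_2=0$, because $X$ has no odd cohomology. For
$y\in H^2(X,\ZZ)$ the relation $y^3=0$ gives $3y^2\,d_3y=0$ in
$H^3(B)\otimes H^4(X)$. The classes with $y^2\neq0$ span $H^2(X)$
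rationally, so $d_3$ vanishes on $H^2(X,\ZZ)$. Hence
$$0\to H^2(B,\ZZ)\to H^2(E,\ZZ)\to H^2(X,\ZZ)\to0$$
is exact, and $H^3(E,\ZZ)\cong H^3(B,\ZZ)$ is torsion free. In particular
$W_3(T_{E/B})=0$. The spin$^c$ structures on $T_{E/B}$ therefore form a
torsor under $H^2(E,\ZZ)$, and the claim follows.
\end{proof}

The Dirac operator of $c$ has complex index $N=(c^2-\sigma)/8$, and the
moduli space on a single fibre has expected dimension $2N-1-b^+$.
\emph{We only consider classes $c$ for which this dimension is $-2$}, so
that
$$N=(b^+-1)/2.$$
Given a fibrewise metric $g$ and a fibrewise real self-dual two-form $\nu$,
let $\cM\to B$ be the space of gauge equivalence classes of solutions of
$$D_A\psi=0,\qquad F_A^++i\nu=q(\psi)$$
on the fibres. Here $A$ is a connection on the determinant line bundle and
$q$ is the usual quadratic map. A solution with $\psi=0$ exists on $X_b$ if
and only if the class $[\nu_b]$ of the harmonic part of $\nu_b$ equals
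$2\pi c^+$, where $c^+$ is the self-dual part of $c$ with respect to $g_b$.

Our bases will have dimension much larger than $b^+$, so such solutions
cannot be avoided by general position. We fix instead a class
$h\in H^2(X,\RR)$ with $h^2>0$.

\begin{definition}
The pair $(g,\nu)$ is \emph{admissible} if $([\nu_b]-2\pi c^+)\cdot h>0$
for all $b\in B$.
\end{definition}

For each metric this is an open convex condition on $\nu_b$, and it can be
satisfied because $h^+\neq0$. So admissible pairs exist, and they extend
from $\partial B$ to $B$. They admit no solutions with $\psi=0$. Call an
admissible pair \emph{regular} if the linearized equations, including the
derivatives in the directions of $B$, are surjective at every solution.
The standard compactness and transversality theorems say that regular pairs
exist, that a regular pair over $\partial B$ extends to one over $B$, and
that for a regular pair $\cM$ is a compact manifold of dimension
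$\dim B-2$, whose boundary is the moduli space over $\partial B$.

For $B=S^2$ we count the points of $\cM$ modulo two. Using the bases
$S^2\times[0,1]$ and $P^3$, one sees that this defines a homomorphism
$$\sw_c:\Pi_2\to\ZZ/2.$$
Since admissibility is an open condition on $h$, the homomorphism depends
only on the connected component of $\{h^2>0\}$ that contains $h$. There is
one such component if $b^+>1$, and there are two if $b^+=1$.

We need a second, more elementary invariant. The fibrewise Dirac operators
have an index bundle $\Ind D$, a virtual complex bundle of rank $N$ on $B$.

\begin{lemma}\label{parity}
Suppose that $N$ is even. Then
$$e_c:\Pi_2\to\ZZ/2,\qquad e_c(F)=\deg(\det\Ind D)\bmod 2,$$
is a well-defined homomorphism. It depends only on the class of $c$ in
$H^2(X,\ZZ/96)$.
\end{lemma}

\begin{proof}
Twisting the spin$^c$ structure by a line bundle on $S^2$ changes the
degree by a multiple of $N$, so $e_c$ is well defined. It is additive
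because the degrees of a line bundle on the boundary spheres of $P^3$ add
up to zero. If $\tilde c\in H^2(E,\ZZ)$ is the Chern class of the extended
spin$^c$ structure, the index theorem for families \cite{AS} gives
$$\deg(\det\Ind D)=\frac1{48}\int_E\bigl(\tilde c^{\,3}-\tilde c\,p_1(T_{E/B})\bigr).$$
For $c+96y$ we may use $\tilde c+96\tilde y$, where $\tilde y$ extends $y$.
This changes the right-hand side by an even integer.
\end{proof}

\section{Recollection: Flops}

Now let $X$ be a simply connected smooth complex projective surface with
canonical class $K$.

\begin{definition}
A \emph{nodal degeneration} of $X$ is a flat projective morphism
$\cX\to\Delta$ from a complex manifold to a disc, with $X$ as one of its
fibres, which is smooth except for one ordinary double point of the central
fibre.
\end{definition}

Fix a nodal degeneration and a relatively ample class $H$. After the base
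change $t=s^2$ the total space has a three-dimensional node. By Atiyah
\cite{Atiyah}, its two small resolutions $\cX^+$ and $\cX^-$ are smooth
proper families over the $s$-disc. They agree over $s\neq0$, and both have
the minimal resolution of $\cX_0$ as central fibre. The exceptional curve
$C^\pm\cong\PP^1$ has self-intersection $-2$ in that fibre and normal
bundle $\cO(-1)\oplus\cO(-1)$ in $\cX^\pm$.

Let $\delta\in H^2(X,\ZZ)$ be the class obtained from $[C^+]$ by parallel
transport in $\cX^+$. It is the vanishing class of the degeneration, and
$$\delta^2=-2,\qquad\delta\cdot K=\delta\cdot H=0.$$
The monodromy of $\cX\to\Delta$ is the reflection
$r(y)=y+(y\cdot\delta)\delta$. The involution $s\mapsto-s$ lifts to an
isomorphism $\cX^+\cong\cX^-$, so the parallel transports in the two
families differ by $r$. Consequently $[C^-]$ is transported to $-\delta$.

Restrict $\cX^+$ and $\cX^-$ to a closed disc around $s=0$ and glue them
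along the boundary circle. To make the gluing smooth, first pull back by a
self-map of the disc which is the identity near $0$, is the radial
projection near the boundary, and vanishes only at $0$. The result is a
smooth family of projective surfaces over $S^2$, with $C^+$ and $C^-$ lying
over the two poles. We denote its class by
$$F_\delta\in\Pi_2.$$
Like a twistor sphere, it contains one member on which $\delta$ is the
class of a curve, and an opposite member on which $-\delta$ is.

We take $h=H$ from now on. If $a\in H^2(X,\ZZ)$ satisfies $a^2=-2$ and
$a\cdot K=0$, then $c=2a-K$ is characteristic and
$$N=\frac{K^2-\sigma}{8}-1=\chi(\cO_X)-1=p_g=\frac{b^+-1}{2}.$$
Thus $\sw_{2a-K}$ is defined. The next computation is essentially due to
Kronheimer \cite{Kronheimer}; see also \cite{Smirnov}. We give the proof in
the form needed here.

\begin{proposition}\label{flop}
One has $\sw_{2\delta-K}(F_\delta)=1$. If $a\neq\pm\delta$ satisfies
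$a^2=-2$, $a\cdot K=0$ and $a\cdot H\leq0$, then
$\sw_{2a-K}(F_\delta)=0$.
\end{proposition}

\begin{proof}
A K\"ahler form on one fibre extends smoothly to the nearby fibres, by
Kodaira and Spencer. A partition of unity on $S^2$ then gives a smooth
family of K\"ahler forms $\omega_b$. Since $[\omega_b]\cdot H>0$, the
perturbation $\nu=R\omega$ is admissible for $R\gg0$.

We use the standard description of the equations on a K\"ahler surface
(\cite{FM}, \cite[Sect.~3.2]{Nicolaescu}). Let $L$ be the line bundle with
Chern class $a$. The unknowns are a unitary connection $\nabla$ on $L$ and
a spinor $(u,w)\in\Omega^{0,0}(L)\oplus\Omega^{0,2}(L)$. Two of the three
equations are
\begin{equation}\label{kaehler}
\bar\partial_\nabla u+\bar\partial_\nabla^*w=0,\qquad
F_\nabla^{0,2}=\kappa\,\bar uw,
\end{equation}
with a constant $\kappa>0$. For $R\gg0$ every solution has $w=0$, and the
zero set of $u$ gives a bijection between gauge classes of solutions and
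effective divisors $D$ of class $a$. On a fixed fibre, the kernel of the
linearized equations modulo gauge is $H^0(\cO_D(D))$.

The class $H$ has positive degree on every irreducible curve in every
fibre, except for $C^+$ and $C^-$. So if $a\cdot H\leq0$, an effective
divisor of class $a$ is a multiple of one of these two curves, and
$a^2=-2$ forces $a=\pm\delta$. This proves the second assertion. It also
shows that for $a=\delta$ there is exactly one solution, given by $C^+$.

It remains to check that this solution is regular. The parametrized
problem has index zero, so it suffices to show that the kernel of its
linearization vanishes modulo gauge. Represent an element of the kernel by
a path $(b_\tau,\nabla_\tau,u_\tau,w_\tau)$ which solves the equations
modulo $\tau^2$. All the complex structures are integrable, so
$\bar\partial_\nabla^2=F_\nabla^{0,2}$ along the path. Apply
$\bar\partial_\nabla$ to the first equation in \eqref{kaehler}, insert the
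second, and differentiate at $\tau=0$. As $w_0=0$, this gives
$$\kappa|u_0|^2\dot w+\bar\partial_\nabla\bar\partial_\nabla^*\dot w=0.$$
Pairing with $\dot w$ shows that $\dot w=0$. Therefore
$\bar\partial_{\nabla_\tau}u_\tau=O(\tau^2)$, and the zero set of $u_\tau$
is a holomorphic curve to first order. Its velocity is a holomorphic
section of the normal bundle of $C^+$ in $\cX^+$ which projects to
$\dot b$. The bundle $\cO(-1)\oplus\cO(-1)$ has no non-zero sections, so
$\dot b=0$. Our element thus lies in the kernel on the fixed fibre, which
is $H^0(\cO_{C^+}(C^+))=0$.
\end{proof}

Let $\Gamma$ be the group of those automorphisms of $H^2(X,\ZZ)$ which fix
$K$ and are induced by orientation-preserving diffeomorphisms.

\begin{lemma}\label{examples}
Each surface in Theorem \ref{main} is diffeomorphic to a simply connected
projective surface with even $p_g$ which has a nodal degeneration such that
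the orbit $\Gamma\delta$ is infinite.
\end{lemma}

\begin{proof}
(i) We may assume that $X$ is a member of a Lefschetz pencil of very ample
divisors on a smooth complete intersection threefold. The vanishing classes
form a single orbit under the monodromy group, which lies in $\Gamma$, and
they span the primitive cohomology $V\subset H^2(X,\RR)$
\cite[Ch.~2, 3]{Voisin}. Suppose this orbit were finite. Then the monodromy
would act on $V$ through a finite group and so preserve a Euclidean inner
product $(\,,\,)$. The reflections being orthogonal, we would have
$y\cdot\delta'=-2(y,\delta')/(\delta,\delta)$ for all $y\in V$ and all
vanishing classes $\delta'$. The intersection form on $V$ would be negative
definite, contradicting $p_g>0$.

(ii) The surface $E(n)$ has $p_g=n-1$. It is a smooth Weierstrass fibration
$y^2=x^3+A(z)x+B(z)$ over $\PP^1$, with $A$ and $B$ of degrees $4n$ and
$6n$. Take $A=-3+z^2A_1$ and $B=2+z^2B_1$ with $A_1$ and $B_1$ general. By
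Bertini's theorem, the only singular point of this surface is
$(x,y,z)=(1,0,0)$, and it is an ordinary double point. Replacing $B$ by
$B+t$ gives a nodal degeneration. In the resolved central fibre, the fibre
over $z=0$ consists of two $(-2)$-curves $C^+$ and $C'$ with
$C^+\cdot C'=2$. The reflections in their classes are induced by Dehn
twists and fix $K$. Their product fixes the fibre class $f$ and maps
$\delta$ to $\delta\pm2f$. So $\Gamma\delta$ is infinite.

(iii) The surface $E(1)$ is the blow-up of $\PP^2$ in nine points. Blow up
the degeneration in (ii) along disjoint sections which avoid $z=0$. The
same argument applies.
\end{proof}

\section{Proof}

By Lemma \ref{examples}, Theorem \ref{main} is a special case of the
following result.

\begin{theorem}\label{general}
Let $X$ be a simply connected smooth projective surface with $p_g$ even.
Suppose that $X$ has a nodal degeneration whose vanishing class has an
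infinite $\Gamma$-orbit. Then $\pi_2\Diff(X)$ surjects onto
$(\ZZ/2)^\infty$, and $\pi_k\Diff(X)$ has a direct summand
$(\ZZ/2)^\infty$ for every $k\equiv3$ mod $8$.
\end{theorem}

Here is the plan. If a family over $S^2$ is pulled back along a map
$x:S^m\to S^2$, each point of its moduli space is replaced by a fibre of
$x$. Such a fibre is a framed manifold which represents the stable class of
$x$. The framing is not an invariant of the new family. But when $p_g$ is
even the moduli space carries a canonical spin structure, and this agrees
with the one given by the framing, provided that the invariant $e_c$ of the
original family vanishes. That condition holds on a subgroup of finite
index in $\Pi_2$, which is enough.

\medskip

Let $G\subset\Gamma$ be the subgroup, of index at most two, which preserves
the component of $H$ in $\{h^2>0\}$. It contains $r$. The set
$\Omega:=G\delta$ is infinite, and every $a\in\Omega$ satisfies $a^2=-2$
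and $a\cdot K=0$. Letting $c=2a-K$ vary, we obtain homomorphisms
$$\sw,\ e:\Pi_2\to(\ZZ/2)^\Omega$$
to the group of all functions $\Omega\to\ZZ/2$.

\begin{lemma}\label{infinite}
The group $\sw(\ker e)$ is infinite.
\end{lemma}

\begin{proof}
By Lemma \ref{parity} the image of $e$ is finite. So it suffices to show
that $\sw$ has infinite image.

Put $\Phi:=\sw(F_\delta)$. For $\gamma\in G$, the function
$a\mapsto\Phi(\gamma a)$ also lies in the image of $\sw$: take the same
bundle, and change the identification of its fibre with $X$ by a suitable
diffeomorphism. If the image were finite, $\Phi$ would therefore be
invariant under a normal subgroup $G'\subset G$ of finite index. By
Proposition \ref{flop} we would have $\Phi=1$ on the infinite set
$G'\delta$.

Choose $\gamma\in G'$ with $a:=\gamma\delta\neq\pm\delta$. Then
$$a':=-r(a)=(r\gamma r^{-1})(\delta)$$
lies in $G'\delta$ as well, and $a'\neq\pm\delta$. Since $r$ fixes $H$, we
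have $a'\cdot H=-a\cdot H$. Hence one of $a$ and $a'$ has non-positive
degree, and $\Phi$ vanishes on it by Proposition \ref{flop}. This is a
contradiction.
\end{proof}

\medskip

We next construct the spin structures. Fix $c=2a-K$ with $a\in\Omega$, so
that $N=p_g$ is even. Consider a family over one of our bases $B$, together
with an extension of $c$ and a regular admissible pair. Choose a fibrewise
connection $A_0$ and write $A=A_0+i\lambda$ with $d^*\lambda=0$. As $X$ is
simply connected, the remaining gauge group is the circle of constants. It
acts freely on the space $\widetilde\cM$ of solutions $(b,\lambda,\psi)$,
with quotient $\cM$. Let $\cL:=\widetilde\cM\times_{S^1}\mathbb C$, where
$S^1$ acts on $\mathbb C$ as it does on spinors.

Along $\widetilde\cM$, choose an invariant splitting of the tangent bundle
of the configuration space into horizontal and vertical parts. This is a
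contractible choice. The linearized equations then form a family of
Fredholm operators
$$Q:T_bB\oplus\ker d^*\oplus\Gamma(S^+)\to\Omega^+\oplus\Gamma(S^-)$$
between suitable Sobolev completions. Here $Q$ differs by a compact
operator from
$$Q_0(v,\lambda',\psi')=(d^+\lambda',D_{A_0}\psi').$$
The operators $Q_s=(1-s)Q_0+sQ$ are $S^1$-equivariant, so they have an
index bundle on $\cM\times[0,1]$. At $s=1$ this bundle is $T\cM\oplus\RR$.
Comparing the two ends gives a stable isomorphism, canonical up to
homotopy,
\begin{equation}\label{tangent}
T\cM\oplus\RR\ \cong\ TB-H^++\Ind D\otimes\cL.
\end{equation}
Here $H^+$ is the bundle of self-dual harmonic forms, and pull-backs from
$B$ are omitted from the notation.

We equip the three terms on the right with spin structures. The base $B$ is
oriented and has a unique spin structure. Fix once and for all a basis of a
maximal positive definite subspace of $H^2(X,\RR)$. Its projection to $H^+$
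is a basis for every metric, and this trivializes $H^+$. Finally, a square
root of the determinant of a virtual complex bundle determines a spin
structure on that bundle. Because $N$ is even, any square root $\Lambda$ of
$\det\Ind D$ on $B$ gives the square root
$$\Lambda\otimes\cL^{N/2}\quad\text{of}\quad
\det(\Ind D\otimes\cL)=\det\Ind D\otimes\cL^N.$$
Thus $\Lambda$ determines a spin structure on $\cM$ by \eqref{tangent}. The
construction is compatible with passing to the boundary.

For $m\geq3$ the bases $S^m$, $S^m\times[0,1]$ and $P^{m+1}$ are
$2$-connected. Over them the extension of $c$ is unique by Lemma
\ref{extend}, and $\Lambda$ exists and is unique. So for a family over
$S^m$, the spin bordism class of $\cM$ is independent of all choices, and
it is additive on $\Pi_m$.

Recall the $\alpha$-invariant $\Omega_n^{\rm spin}\to KO_n$, where
$KO_n=\ZZ/2$ for $n\equiv1,2$ mod $8$ \cite[Ch.~II, \S7]{LM}. For $m\geq3$
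with $m\equiv3,4$ mod $8$, we have obtained a homomorphism
$$\alpha_c:\Pi_m\to\ZZ/2,\qquad\alpha_c(F)=\alpha(\cM).$$
For an element $x$ of a homotopy group of a sphere, let $\alpha(x)$ be the
$\alpha$-invariant of a regular fibre with its Pontryagin--Thom framing.
Equivalently, $\alpha(x)$ is the image of the stable class of $x$ under the
ring homomorphism $\pi_*^s\to KO_*$.

\begin{proposition}\label{composition}
Let $m\geq3$ with $m\equiv3,4$ mod $8$, and let $x\in\pi_m(S^2)$. If
$F\in\Pi_2$ satisfies $e_c(F)=0$, then
$$\alpha_c(F\circ x)=\sw_c(F)\cdot\alpha(x).$$
\end{proposition}

\begin{proof}
Choose an extension of $c$ and a regular admissible pair for $F$. The
moduli space consists of finitely many points, lying over
$b_1,\dots,b_l\in S^2$, where $l\equiv\sw_c(F)$ mod $2$. The $b_i$ need not
be distinct. As $e_c(F)=0$, the line bundle $\det\Ind D$ has a square root
$\Lambda$ on $S^2$.

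Represent $x$ by a smooth map. After composing with a general rotation, all
$b_i$ are regular values. Pull back all the data along $x$, including
$\Lambda$. The pulled-back pair is admissible, and its moduli space is the
disjoint union of the manifolds $Z_i=x^{-1}(b_i)$. By uniqueness,
$x^*\Lambda$ is the square root used to define $\alpha_c$.

Along $Z_i$ the fibre, the metric and the solution are all constant. A
representative of this solution trivializes $\cL|_{Z_i}$. If $Q_s^{(i)}$
denotes the path of operators at the $i$-th solution for $F$, then the path
at $z\in Z_i$ is
$$Q_s^{(i)}\circ(dx_z\oplus{\rm id}).$$
For $s=1$ this operator is surjective, so the pulled-back pair is regular.
Choose a splitting
\begin{equation}\label{PT}
TS^m|_{Z_i}\cong TZ_i\oplus T_{b_i}S^2
\end{equation}
whose second component is $dx$. Our family of operators is then the direct
sum of the map $TZ_i\to0$ and a path which does not depend on $z$. Hence,
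along $Z_i$, the isomorphism \eqref{tangent} is the sum of \eqref{PT} and a
constant stable isomorphism of virtual vector spaces.

The spin structures on $H^+$ and on $\Ind D\otimes\cL$ are constant along
$Z_i$ too. For the second bundle this holds because $x^*\Lambda|_{Z_i}$ is
pulled back from the point $b_i$. It follows that the spin structure on
$Z_i$ is, up to orientation, the one induced from $S^m$ by \eqref{PT}. This
is the spin structure of the Pontryagin--Thom framing. Reversing the
orientation does not change an invariant with values in $\ZZ/2$. So
$\alpha(Z_i)=\alpha(x)$ for each $i$, and summing over $i$ gives the
formula.
\end{proof}

The last ingredient is classical. The elements below are those of Adams
\cite{Adams}; for their unstable origin compare Curtis \cite{Curtis}.

\begin{lemma}\label{mu}
The Hopf map $\eta\in\pi_3(S^2)$ has $\alpha(\eta)=1$. For every $j\geq0$
there is an element $x_j\in\pi_{8j+4}(S^2)$ with $2x_j=0$ and
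$\alpha(x_j)=1$.
\end{lemma}

\begin{proof}
The class of $\eta$ generates $KO_1$, and multiplication by it maps
$KO_{8j+1}$ isomorphically onto $KO_{8j+2}$. So it suffices to find
$\mu_j\in\pi_{8j+4}(S^3)$ with $2\mu_j=0$ and $\alpha(\mu_j)=1$, and to put
$x_j=\eta\circ\mu_j$. For $\mu_0$ take the suspension of $\eta$.

The group $\pi_9^s\cong(\ZZ/2)^3$ is generated by Toda's classes $\nu^3$,
$\eta\varepsilon$ and $\mu$, and $\mu$ comes from an element of order two
in $\pi_{12}(S^3)$ \cite[Thm.~7.2]{Toda}. We take this element as $\mu_1$.
The homomorphism $\pi_9^s\to KO_9$ is non-zero \cite[Thm.~1.2]{Adams}. It
kills the two products, since $KO_3=0$ and $KO_8$ is torsion free. Hence
$\alpha(\mu_1)=1$.

Let $Y=S^{12}\cup_2e^{13}$ and extend $\mu_1$ to $\bar\mu:Y\to S^3$. Adams
\cite[\S12]{Adams} constructed a stable map $A:\Sigma^8Y\to Y$ which
induces an isomorphism in complex $K$-theory, and hence in $KO$-theory. By
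the Freudenthal theorem, $A$ is realized by a map of spaces. For $j\geq2$
let $\mu_j$ be the composite
$$S^{8j+4}\subset\Sigma^{8(j-1)}Y\to\dots\to\Sigma^8Y
\xrightarrow{\ A\ }Y\xrightarrow{\ \bar\mu\ }S^3,$$
in which the unlabelled arrows are suspensions of $A$. The inclusion of the
bottom cell has order two, so $2\mu_j=0$. Each group
$\widetilde{KO}{}^3(\Sigma^{8i}Y)$ is cyclic of order four, and its
generators are the elements which are non-zero on the bottom cell. As
$\alpha(\mu_1)=1$, the generator of $\widetilde{KO}{}^3(S^3)$ pulls back to
a generator on $Y$, hence to a generator on $\Sigma^{8(j-1)}Y$. Therefore
$\alpha(\mu_j)=1$.
\end{proof}

\medskip

\noindent{\bf End of the proof of Theorem \ref{general}.}
Let $(m,x)$ be either $(3,\eta)$ or $(8j+4,x_j)$. The homomorphisms
$\alpha_{2a-K}$ for $a\in\Omega$ combine to a homomorphism
$$\underline\alpha:\pi_{m-1}\Diff(X)=\Pi_m\to(\ZZ/2)^\Omega.$$
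By Proposition \ref{composition} and Lemma \ref{mu},
$$\underline\alpha(F\circ x)=\sw(F)\qquad\text{for all }F\in\ker e.$$
By Lemma \ref{infinite} the image of $\underline\alpha$ is therefore an
infinite vector space over $\ZZ/2$. So it surjects onto $(\ZZ/2)^\infty$.

If $x=x_j$, then $2(F\circ x)=F\circ(2x)=0$. The classes $F\circ x$ with
$F\in\ker e$ thus generate a $\ZZ/2$-vector space inside $\Pi_m$. It
contains a subspace $W\cong(\ZZ/2)^\infty$ on which $\underline\alpha$ is
injective. Composing $\underline\alpha$ with a linear projection of
$(\ZZ/2)^\Omega$ onto $\underline\alpha(W)\cong W$ gives a retraction of
$\Pi_m$ onto $W$. Hence $W$ is a direct summand. \qed

\section{Further comments}

{\bf 1.} The infinite generation is not visible in the homotopy theory of
the bundles.

\begin{corollary}
Let $X$ be as in Theorem \ref{general}, and let $m=3$ or $m\equiv4$ mod
$8$. Then the fibre homotopically trivial families over $S^m$ form a
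subgroup of $\Pi_m$ which is not finitely generated.
\end{corollary}

\begin{proof}
This subgroup is the kernel of
$\pi_{m-1}\Diff(X)\to\pi_{m-1}({\rm Map}(X,X),{\rm id})$. Since $X$ is a
simply connected finite complex, the target is finitely generated. The
source is not.
\end{proof}

We do not know whether the families constructed here are trivial as
topological bundles.

\bigskip

{\bf 2.} The argument has three limitations. First, the invariants have
values in $\ZZ/2$ and give no information on the rank of $\pi_k\Diff(X)$.
Second, for $m\geq3$ every element of $\pi_m(S^2)$ factors through the Hopf
map, and this forces its $\alpha$-invariant to vanish unless $m=3$ or
$m\equiv4$ mod $8$. Other degrees would need finer invariants, or families
on $X$ which are not pulled back from two-spheres. Third, the parity of
$p_g$ is used in an essential way. Proposition \ref{flop} holds for any
$p_g$, but for odd $p_g$ the line bundle $\cL^N$ has no canonical square
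root, and $\alpha_c$ is not defined. In particular, we cannot decide
whether $\pi_k\Diff(X)$ is finitely generated for a K3 surface $X$ and any
$k\geq2$.

\end{document}
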